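\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\title[Matrix algebras and noncommutative tori]{A short proof of strong Gromov--Hausdorff convergence for noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junge, Rezvani and Zeng proved that every noncommutative torus of even dimension is a limit of matrix algebras, uniformly over operator coefficients, for the Lipschitz norm given by the heat semigroup. We give a short self-contained proof, which covers the Poisson semigroup as well. An explicit isometry and a direct sum argument place the algebras on one Hilbert space, and the Cauchy--Schwarz inequality controls the Fourier tails. The proof uses no continuous fields, embedding theorems or noncommutative $L_p$ spaces.
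\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel's quantum Gromov--Hausdorff distance \cite{Ri04} gives a meaning to the statement, common in physics, that a sequence of matrix algebras converges to a space. The metric is encoded in a seminorm $L$ on a C$^*$-algebra, which plays the role of the Lipschitz constant. Later notions of distance also take the product and the matrix norms into account \cite{KL09,La16}. This paper concerns a particularly strong form of convergence, established for noncommutative tori by Junge, Rezvani and Zeng \cite{JRZ}. Our purpose is to prove their theorem by elementary means.

We first describe the algebras. Put $\chi(t)=e^{2\pi\mathrm{i}t}$, and let $\Theta=(\theta_{ij})$ be a real skew symmetric $d\times d$ matrix. The noncommutative torus $\A_\Theta=\A_\Theta(\infty)$ is the universal C$^*$-algebra generated by unitaries $u_1,\dots,u_d$ with
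\begin{equation}\label{comm}
u_iu_j=\chi(\theta_{ij})\,u_ju_i .
\end{equation}
If $q\ge2$ is an integer and $q\Theta$ has integer entries, the additional relations $u_j^q=1$ define a finite dimensional algebra $\A_\Theta(q)$. In both cases we write $u^k=u_1^{k_1}\cdots u_d^{k_d}$ for $k\in\Z_q^d$, where $\Z_q=\Z/q\Z$ and $\Z_\infty=\Z$.

The Lipschitz norms come from the semigroups $e^{-tA}$ with
\[
Au^k=\big(\psi_q(k_1)+\dots+\psi_q(k_d)\big)u^k .
\]
For the \emph{Poisson semigroup}, $\psi_q(m)=|m|_q$ is the distance from $m$ to $0$ in $\Z_q$. For the \emph{heat semigroup},
\[
\psi_q(m)=\frac{q^2}{2\pi^2}\Big(1-\cos\frac{2\pi m}{q}\Big)\quad(q<\infty),\qquad \psi_\infty(m)=m^2 .
\]
Let $C$ be a C$^*$-algebra of coefficients, and let $A$ act on the second factor of $C\otimes_{\min}\A_\Theta(q)$. The gradient form and the Lipschitz norm are
\begin{gather*}
2\Gamma(x,y)=A(x^*)y+x^*A(y)-A(x^*y),\\
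L(x)=\max\{\|\Gamma(x,x)\|^{1/2},\ \|\Gamma(x^*,x^*)\|^{1/2}\}.
\end{gather*}
We define $L$ first on polynomials in the generators and then extend it by closure. When two algebras are compared, they carry the same type of semigroup. The first result, for $d=2$ and Rieffel's distance, is \cite[Theorem 1.3]{JRZ}.

\begin{theorem}\label{thm:qgh}
Let $d$ be even. For every $\Theta$ there are full matrix algebras $\A_{\Theta_n}(q_n)$ which converge to $\A_\Theta$ in the quantum Gromov--Hausdorff distance and in the quantum propinquity, for both the heat and the Poisson Lipschitz norm.
\end{theorem}

It follows from the main theorem, in which the Lipschitz balls themselves are close in operator norm, with arbitrary coefficients.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $q_n\to\infty$ be integers with $q_n\ge2$, and let $\Theta_n\to\Theta$ be skew symmetric matrices with $q_n\Theta_n$ integral. Put $B_n=\A_{\Theta_n}(q_n)$ and $B_\infty=\A_\Theta$. There are a separable Hilbert space $H$ and faithful unital $^*$-homomorphisms $\pi_n:B_n\to\B(H)$, $n\in\N\cup\{\infty\}$, for which the following holds with either Lipschitz norm. Given $\eps>0$, there is $n_\eps$ such that for all $n>n_\eps$ and all C$^*$-algebras $C$:
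\begin{enumerate}
\item[I)] if $x\in C\otimes_{\min}B_\infty$ and $L(x)\le1$, then some $y\in C\otimes_{\min}B_n$ with $L(y)\le1$ satisfies
\[
\|(\id\otimes\pi_\infty)(x)-(\id\otimes\pi_n)(y)\|\le\eps ;
\]
\item[II)] if $x\in C\otimes_{\min}B_n$ and $L(x)\le1$, then some $y\in C\otimes_{\min}B_\infty$ with $L(y)\le1$ satisfies
\[
\|(\id\otimes\pi_n)(x)-(\id\otimes\pi_\infty)(y)\|\le\eps .
\]
\end{enumerate}
If $d$ is even, then for every $\Theta$ one can choose $q_n$ and $\Theta_n$ so that each $B_n$, $n\in\N$, is a full matrix algebra.
\end{theorem}

When $C$ is the algebra of compact operators, this gives \cite[Theorems 1.4 and 8.6]{JRZ}, where I) and II) are called convergence in the strong quantum Gromov--Hausdorff propinquity.

The general plan goes back to Rieffel \cite{Ri04} and Latr\'emoli\`ere \cite{La05}: truncate the Fourier series, and compare the finitely many terms that remain. Kerr and Li \cite{KL09} make the comparison in a common representation, and so does \cite{JRZ}. Two facts are then needed, and our simplification lies in their proofs.

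The first fact is that the truncation error is small, uniformly in $n$ and $C$. In \cite{JRZ} this rests on the noncommutative Riesz transforms of \cite{JM10}, together with Sobolev embeddings, triangular projections and interpolation. We show in Proposition~\ref{prop:tail} that it follows from the Cauchy--Schwarz inequality. In the Poisson case the reason is that one minus the Fej\'er multiplier is, up to a small remainder, a coefficient of the cocycle of $\psi_q$.

The second fact is that there are faithful representations in which the generators converge in norm. In \cite{KL09,JRZ} one first needs a continuous field and then applies Blanchard's subtriviality theorem \cite{B97}, which builds on Kirchberg's embedding theory. Latr\'emoli\`ere \cite{La15} avoids subtriviality, for other Lipschitz norms and scalar coefficients, but his estimates involve a pivot operator and do not give I) and II). For the infinite dimensional algebras $\A_\Theta$, norm continuous generators were constructed by Haagerup and R{\o}rdam \cite{HR95} and Gao \cite{Gao18}. Gerhold, Pandey, Shalit and Solel \cite{GPSS21} found a simpler route through Weyl unitaries on Fock space and Voiculescu's theorem. Their principle, refined in \cite{GS23,GS24}, is that two tuples of unitaries which nearly dilate each other have copies that are close in norm.

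We use that principle and include a proof of a few lines (Lemma~\ref{lem:sum}). The idea of absorbing a direct summand by infinite multiplicity already occurs in the proof of \cite[Theorem 1.4]{GS23}; we arrange it as in Pe{\l}czy\'nski's decomposition method \cite{Pe60}. The two dilations come from a single formula (Lemma~\ref{lem:iso}). It is a twisted form of the F{\o}lner argument for the nuclearity of amenable group algebras \cite[Section 2.6]{BO08}, and is related to the dilations built one generator at a time in \cite[Section 3]{GS24}. The formula works for generators of finite and of infinite order. It therefore links the matrix algebra to the torus directly, in both directions, with no intermediate algebra.

Section~\ref{s:length} recalls the cocycles behind the two semigroups. The two facts are proved in Sections~\ref{s:est} and~\ref{s:rep}, which are independent of each other. We deduce Theorem~\ref{thm:main} in Section~\ref{s:conv} and Theorem~\ref{thm:qgh} in Section~\ref{s:app}. The proof of Theorem~\ref{thm:main} assumes only basic C$^*$-algebra theory and Bochner's theorem on $\Z_q$.

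\section{Length functions and gradient forms}\label{s:length}

Throughout this section and the next, $2\le q\le\infty$. Let $e_1,\dots,e_d$ be the standard generators of $\Z^d$. Any unitaries satisfying \eqref{comm} obey
\begin{equation}\label{shift}
u_ju^k=\chi\Big(\sum_{i<j}\theta_{ji}k_i\Big)u^{k+e_j}.
\end{equation}
Accordingly, $\A_\Theta(q)$ acts on the standard basis $(\xi_k)$ of $\ell_2(\Z_q^d)$ by
\begin{equation}\label{reg}
u_j\xi_k=\chi\Big(\sum_{i<j}\theta_{ji}k_i\Big)\xi_{k+e_j}.
\end{equation}
This is the regular representation. The dual group of $\Z_q^d$, viewed as a closed subgroup of $(\R/\Z)^d$, acts on $\A_\Theta(q)$ by the automorphisms $\alpha_s(u^k)=\chi(k\cdot s)u^k$. Their Haar average is a faithful positive map. It equals $x\mapsto\langle\xi_0,x\xi_0\rangle1$, as one checks on the $u^k$. Hence the regular representation is faithful.

Each $\psi_q$ is the squared norm of a cocycle $b$ on $\Z_q$ with values in a real Hilbert space. For the heat semigroup take
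\[
b(m)=\tfrac{q}{2\pi}\big(\chi(m/q)-1\big)\in\C=\R^2\quad(q<\infty),\qquad b(m)=m\in\R\quad(q=\infty).
\]
For the Poisson semigroup take, with Lebesgue measure,
\begin{align*}
b(m)&=2^{-1/2}\big(1_{[m,\,m+q/2)}-1_{[0,\,q/2)}\big)\in L_2(\R/q\Z)&&(q<\infty),\\
b(m)&=1_{(-\infty,m)}-1_{(-\infty,0)}\in L_2(\R)&&(q=\infty).
\end{align*}
In all four cases $b(0)=0$ and $\|b(m)-b(m')\|^2=\psi_q(m-m')$, so
\begin{equation}\label{gram}
\langle b(m),b(m')\rangle=\tfrac12\big(\psi_q(m)+\psi_q(m')-\psi_q(m-m')\big).
\end{equation}
For $k,l\in\Z_q^d$ put $b(k)=b(k_1)\oplus\dots\oplus b(k_d)$ and $K_q(k,l)=\langle b(k),b(l)\rangle$. By \eqref{gram}, $K_q(-k,-l)=K_q(k,l)$, and $K_q(k,l)\to K_\infty(k,l)$ as $q\to\infty$ for fixed $k,l\in\Z^d$.

A \emph{polynomial} is a finite sum $x=\sum_kx_k$ with $x_k=a_k\otimes u^k$ and $a_k\in C$. For such $x$, the definition of $\Gamma$ and \eqref{gram} give
\begin{equation}\label{gamma}
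\Gamma(x,x)=\sum_{k,l}K_q(k,l)\,x_k^*x_l,\qquad
\Gamma(x^*,x^*)=\sum_{k,l}K_q(k,l)\,x_kx_l^* .
\end{equation}
Regard the values of $b$ as column vectors in the complexified Hilbert space, and set
\[
\delta(x)=\sum_kb(k)\otimes x_k,\qquad \delta_j(x)=\sum_kb(k_j)\otimes x_k .
\]
Then $\Gamma(x,x)=\delta(x)^*\delta(x)=\sum_j\delta_j(x)^*\delta_j(x)$. Therefore
\[
L(x)=\max\{\|\delta(x)\|,\|\delta(x^*)\|\}
\]
is a seminorm, and $\|\delta_j(x)\|\le L(x)$. By \eqref{gamma}, $L(x)$ does not depend on $a_0$ and is invariant under every $\id\otimes\alpha_s$.

We extend $L$ to the whole tensor product, with values in $[0,\infty]$, by taking as its unit ball the norm closure of the set of polynomials with $L\le1$; see Remark~\ref{rem:domain}.

\subsection*{Notation}
Tensor products of C$^*$-algebras are minimal. We abbreviate $\id\otimes\alpha_s$ to $\alpha_s$ and $\id\otimes\pi_n$ to $\pi_n$. We write $t_+=\max\{t,0\}$ and $|\Theta|=\max_{i,j}|\theta_{ij}|$.

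\section{Analytic estimates}\label{s:est}

For $c:\Z_q\to\R$ and $1\le j\le d$, let $M^j_cx=\sum_kc(k_j)x_k$ be the Fourier multiplier by $c$ in the $j$th variable.

\begin{lemma}\label{lem:cs}
Let $x=\sum_ka_k\otimes u^k$ be a polynomial with $L(x)\le1$.
\begin{enumerate}
\item[(i)] If $c(m)=\langle\eta,b(m)\rangle$ for a vector $\eta$, then $\|M^j_cx\|\le\|\eta\|$.
\item[(ii)] If $c(0)=0$, then $\|M_c^jx\|^2\le\sum_{m\ne0}c(m)^2/\psi_q(m)$.
\item[(iii)] If $k\ne0$, then $\|a_k\|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $M_c^jx=(\eta^*\otimes1)\delta_j(x)$, and $\|\delta_j(x)\|\le1$.

For (ii), put $y_m=\sum_{k:\,k_j=m}x_k$. The element
\[
\delta_j(x)^*\delta_j(x)=\sum_{m,m'}\langle b(m),b(m')\rangle\,y_m^*y_{m'}
\]
has norm at most $1$. Averaging it under the $j$th factor of the dual group removes the terms with $m\ne m'$, so $\|\sum_m\psi_q(m)y_m^*y_m\|\le1$. Thus the column $(\psi_q(m)^{1/2}y_m)_{m\ne0}$ is a contraction. Multiplying it on the left by the scalar row $(c(m)\psi_q(m)^{-1/2})_{m\neq0}$ gives $M_c^jx$.

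For (iii), choose $j$ with $k_j\ne0$ and average the same element under the whole dual group. This gives $\|\sum_l\psi_q(l_j)a_l^*a_l\|\le1$, hence $\psi_q(k_j)\|a_k\|^2\le1$. In the heat case, the inequality $\sin t\ge2t/\pi$ on $[0,\pi/2]$ yields
\begin{equation}\label{heatlow}
\psi_q(m)\ge\frac4{\pi^2}\,|m|_q^2 .
\end{equation}
So $\psi_q(k_j)\ge1/4$ for both semigroups.
\end{proof}

For $N\ge1$ define the Fej\'er multipliers
\[
f(m)=\Big(1-\frac{|m|_q}N\Big)_+,\qquad F_N=M_f^1M_f^2\cdots M_f^d .
\]

\begin{prop}\label{prop:tail}
Let $6N^2\le q\le\infty$, and let $x$ be a polynomial with $L(x)\le1$. Then
\[
L(F_Nx)\le1\qquad\text{and}\qquad\|x-F_Nx\|\le4dN^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $J=\{1,\dots,N\}\subset\Z_q$. Since $q\ge2N$, we have $f(m-m')=N^{-1}\langle1_{m+J},1_{m'+J}\rangle$, so $f$ is positive definite with $f(0)=1$. By Bochner's theorem, $M_f^j$ is an average of the $\alpha_s$ against a probability measure. It therefore contracts both the norm and $L$. This proves the first claim. Moreover,
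\[
x-F_Nx=\sum_{j=1}^dM_f^1\cdots M_f^{j-1}M_{1-f}^jx ,
\]
so it remains to prove $\|M^j_{1-f}x\|\le4N^{-1/2}$. Note that $1-f(m)=\min\{|m|_q,N\}/N$.

\emph{Case 1: the heat semigroup.} By Lemma~\ref{lem:cs}(ii) and \eqref{heatlow},
\[
\|M_{1-f}^jx\|^2\le\frac{\pi^2}{2}\Big(\sum_{t=1}^N\frac1{N^2}+\sum_{t>N}\frac1{t^2}\Big)\le\frac{\pi^2}N .
\]

\emph{Case 2: the Poisson semigroup.} Put $\eta=(b(N)+b(-N))/N$, so that $\|\eta\|\le2N^{-1/2}$. Let $t=|m|_q$. The two numbers $|m\pm N|_q$ are $|t-N|$ and $\min\{t+N,\,q-t-N\}$. Hence \eqref{gram} gives
\begin{align*}
N\langle\eta,b(m)\rangle&=N+t-\tfrac12\big(|m-N|_q+|m+N|_q\big)\\
&=\min\{t,N\}+(t+N-q/2)_+ .
\end{align*}
In other words,
\[
1-f(m)=\langle\eta,b(m)\rangle-r(m),\qquad r(m)=N^{-1}(|m|_q+N-q/2)_+ .
\]
If $q=\infty$, then $r=0$. Otherwise $0\le r\le1$, and $r$ is supported on at most $2N$ points, at each of which $\psi_q(m)\ge q/2-N\ge2N^2$. So $\sum_{m\ne0}r(m)^2/\psi_q(m)\le1/N$. Parts (i) and (ii) of Lemma~\ref{lem:cs} now give $\|M^j_{1-f}x\|\le2N^{-1/2}+N^{-1/2}$.
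\end{proof}

\begin{rem}\label{rem:domain}
The domain of $L$ is an issue only for $q=\infty$, and the Fej\'er means settle it. They extend to contractions which map every element $x$ to a polynomial, and $F_Nx\to x$. Suppose that $x$ is a polynomial and a norm limit of polynomials $y_i$ with $L(y_i)\le1$. The Fourier coefficients converge, so $L(F_Nx)=\lim_iL(F_Ny_i)\le1$. Letting $N\to\infty$ gives $L(x)\le1$. Thus taking the closure does not change $L$ on polynomials. If $L'$ is any lower semicontinuous, $\alpha$-invariant seminorm which agrees with $L$ on polynomials, then $L(F_Nx)\le L'(x)$ for all $x$. So $L'$ has the same unit ball as our extension.
\end{rem}

\section{Representations on a common Hilbert space}\label{s:rep}

We first show that a multiple of the regular representation almost contains every tuple of unitaries with nearby commutation relations.

\begin{lemma}\label{lem:iso}
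Let $u_1,\dots,u_d$ be the generators of $\A_\Theta(q)$, acting on $\ell_2(\Z_q^d)$, and let $1\le N<q\le\infty$. Let $v_1,\dots,v_d$ be unitaries on a Hilbert space $H'$ which satisfy \eqref{comm} for a matrix $\Theta'$. Then there is an isometry $V:H'\to\ell_2(\Z_q^d)\otimes H'$ with
\[
\|(u_j\otimes1)V-Vv_j\|\le\sqrt{2/N}+2\pi dN|\Theta-\Theta'|,\qquad j=1,\dots,d.
\]
\end{lemma}

\begin{proof}
Let $Q=\{1,\dots,N\}^d\subset\Z^d$ and define
\[
V\zeta=N^{-d/2}\sum_{k\in Q}\zeta_k,\qquad\text{where }\ \zeta_k=\xi_k\otimes(v^k)^*\zeta .
\]
Let $\zeta$ be a unit vector. Since $N<q$, the vectors $\zeta_k$ with $k\in\{1,\dots,N+1\}^d$ are orthonormal. In particular $V$ is an isometry. By \eqref{reg} for $u$ and \eqref{shift} for $v$,
\[
(u_j\otimes1)Vv_j^*\zeta=N^{-d/2}\sum_{k\in Q}u_j\xi_k\otimes(v_jv^k)^*\zeta=N^{-d/2}\sum_{k\in Q}z_k\,\zeta_{k+e_j},
\]
where $z_k=\chi\big(\sum_{i<j}(\theta_{ji}-\theta'_{ji})k_i\big)$. Replacing every $z_k$ by $1$ moves this vector by at most $\max_{k\in Q}|z_k-1|\le2\pi dN|\Theta-\Theta'|$. The resulting vector is at distance $\sqrt{2/N}$ from $V\zeta$, because the symmetric difference of $Q$ and $Q+e_j$ has $2N^{d-1}$ points. This bounds $\|(u_j\otimes1)Vv_j^*-V\|$, which equals the norm in the statement.
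\end{proof}

For $d$-tuples of operators $u$ and $v$, possibly on different Hilbert spaces, write $u\sim_\eps v$ if there is a unitary $U$ with $\|u_j-Uv_jU^*\|\le\eps$ for all $j$. This relation is symmetric, the errors add along chains, and it persists when the same direct summand is added to both sides. The next lemma is our version of the dilation principle of \cite{GPSS21,GS23,GS24}.

\begin{lemma}\label{lem:sum}
Let $u$ and $v$ be $d$-tuples of unitaries with $u\sim_0u\oplus u$ and $v\sim_0v\oplus v$. Suppose that there are isometries $V$ and $W$ with
\[
\|u_jV-Vv_j\|\le\eps,\qquad\|v_jW-Wu_j\|\le\eps,\qquad j=1,\dots,d.
\]
Then $u\sim_{8\eps}v$.
\end{lemma}

\begin{proof}
Let $P=1-VV^*$, and let $w_j$ be the compression of $u_j$ to the range of $P$. Since $V^*P=0$,
\[
u_j-(Vv_jV^*+Pu_jP)=(u_jV-Vv_j)V^*+V(V^*u_j-v_jV^*)P .
\]
Both terms on the right have norm at most $\eps$, because $V^*u_j-v_jV^*=v_j(Vv_j-u_jV)^*u_j$. Hence $u\sim_{2\eps}v\oplus w$. Using this twice, we get
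\[
u\ \sim_{2\eps}\ v\oplus w\ \sim_0\ v\oplus v\oplus w\ \sim_{2\eps}\ v\oplus u .
\]
The same argument with $W$ gives $v\sim_{4\eps}u\oplus v$, and the lemma follows.
\end{proof}

From now on $B_n$ and $B_\infty$ are as in Theorem~\ref{thm:main}. We write $u(n)=(u_1(n),\dots,u_d(n))$ for the generators of $B_n$, including $n=\infty$, and we put $q_\infty=\infty$.

\begin{prop}\label{prop:rep}
There are faithful unital representations $\pi_n$ of $B_n$, $n\in\N\cup\{\infty\}$, on $H=\ell_2(\Z^d)\otimes\ell_2$ such that
\[
\lim_{n\to\infty}\|\pi_n(u(n)^k)-\pi_\infty(u(\infty)^k)\|=0\qquad\text{for every }k\in\Z^d .
\]
\end{prop}

\begin{proof}
Let each algebra act in its regular representation. Choose integers $1\le N_n<q_n$ which tend to infinity so slowly that
\[
\eps_n=\sqrt{2/N_n}+2\pi dN_n|\Theta_n-\Theta|\longrightarrow0 .
\]
Apply Lemma~\ref{lem:iso} with $(u,v)=(u(n),u(\infty))$ and with $(u,v)=(u(\infty),u(n))$, and tensor both isometries with $1_{\ell_2}$. Since $H'\otimes\ell_2\cong\ell_2$ for every nonzero separable $H'$, the tuples $u(\infty)\otimes1_{\ell_2}$ and $u(n)\otimes1_{\ell_2}$ satisfy the hypotheses of Lemma~\ref{lem:sum} with $\eps=\eps_n$. So there is a unitary $U_n$ with
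\[
\|u_j(\infty)\otimes1-U_n(u_j(n)\otimes1)U_n^*\|\le8\eps_n,\qquad j=1,\dots,d.
\]
Put $\pi_\infty(x)=x\otimes1$ and $\pi_n(x)=U_n(x\otimes1)U_n^*$. The norm in the statement is then at most $8\eps_n\sum_j|k_j|$.
\end{proof}

\section{Convergence of matrix algebras to noncommutative tori}\label{s:conv}

We begin with the last assertion of Theorem~\ref{thm:main}. As in \cite[Section 7]{JRZ}, we take powers of one integer as denominators and fix the residues of the numerators.

\begin{lemma}\label{lem:matrix}
Let $d$ be even and $q=2^n$ with $n\ge1$. For every $\Theta$ there is a skew symmetric $\Theta_n$ such that $q\Theta_n$ is integral, $|\Theta_n-\Theta|\le1/q$ and $\A_{\Theta_n}(q)\cong M_{q^{d/2}}$.
\end{lemma}

\begin{proof}
Choose a skew symmetric integer matrix $S$ with odd off-diagonal entries and $|S-q\Theta|\le1$. Put $\Theta_n=S/q$. Let $E$ be the matrix all of whose entries are $1$. Modulo $2$ we have $S\equiv I+E$ and $E^2=dE\equiv0$, so $S^2\equiv I$. Thus $\det S$ is odd, and $S$ is invertible modulo $q$.

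The elements $u^k$, $k\in\Z_q^d$, span $\A_{\Theta_n}(q)$, and they are linearly independent because $u^k\xi_0=\xi_k$. Since $u_ju^ku_j^*=\chi((Sk)_j/q)\,u^k$, a central element involves only those $k$ with $Sk\equiv0$ modulo $q$, that is, only $k=0$. A C$^*$-algebra of dimension $q^d$ with trivial center is isomorphic to $M_{q^{d/2}}$.
\end{proof}

It remains to truncate, transfer the coefficients and rescale. This last step follows the proof of \cite[Theorem 8.6]{JRZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the representations of Proposition~\ref{prop:rep}. They are faithful, so they remain isometric after tensoring with $\id_C$. Fix $N$ with $4dN^{-1/2}\le\eps/3$, and consider only indices $n$ with $q_n\ge6N^2$. Let
\[
\Lambda=\{k\in\Z^d:\ 0<\max_j|k_j|<N\}.
\]
For a family $a=(a_k)_{k\in\Lambda}$ in $C$ with $\|a_k\|\le2$, put $p_n(a)=\sum_{k\in\Lambda}a_k\otimes u(n)^k$. Write $\lambda_n(k)=\pi_n(u(n)^k)$. By \eqref{gamma},
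\begin{align*}
\pi_n(p_n(a))&=\sum_{k\in\Lambda}a_k\otimes\lambda_n(k),\\
\pi_n\big(\Gamma(p_n(a),p_n(a))\big)&=\sum_{k,l\in\Lambda}a_k^*a_l\otimes K_{q_n}(k,l)\,\lambda_n(k)^*\lambda_n(l),\\
\pi_n\big(\Gamma(p_n(a)^*,p_n(a)^*)\big)&=\sum_{k,l\in\Lambda}a_ka_l^*\otimes K_{q_n}(k,l)\,\lambda_n(k)\lambda_n(l)^* .
\end{align*}
These sums have a fixed number of terms. In each term the first tensor factor has norm at most $4$, and the second converges in norm to its value at $n=\infty$. Also $|\sqrt s-\sqrt t|\le\sqrt{|s-t|}$ for $s,t\ge0$. Hence there are numbers $\gamma_n\to0$, independent of $C$ and $a$, such that
\begin{equation}\label{close}
\begin{aligned}
\|\pi_n(p_n(a))-\pi_\infty(p_\infty(a))\|&\le\gamma_n,\\
|L(p_n(a))-L(p_\infty(a))|&\le\gamma_n .
\end{aligned}
\end{equation}
Choose $n_\eps$ so that $q_n\ge6N^2$ and $(1+2|\Lambda|)\gamma_n\le\eps/3$ for all $n>n_\eps$.

We prove I) and II) together. Let $n>n_\eps$, and let $(\mu,\nu)$ be $(\infty,n)$ or $(n,\infty)$. Let $x\in C\otimes B_\mu$ be a polynomial with $L(x)\le1$. By Proposition~\ref{prop:tail},
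\[
F_Nx=a_0\otimes1+p_\mu(a),\qquad L(p_\mu(a))\le1,\qquad\|x-F_Nx\|\le\eps/3,
\]
where $\|a_k\|\le2$ for $k\in\Lambda$ by Lemma~\ref{lem:cs}(iii). Define
\[
y=a_0\otimes1+\frac{p_\nu(a)}{1+\gamma_n}\in C\otimes B_\nu .
\]
Then $L(y)\le1$ by \eqref{close}. The representations are unital, so the constant terms cancel and
\[
\|\pi_\mu(F_Nx)-\pi_\nu(y)\|\le\gamma_n+\gamma_n\|p_\nu(a)\|\le(1+2|\Lambda|)\gamma_n\le\eps/3 .
\]
Thus $\|\pi_\mu(x)-\pi_\nu(y)\|\le2\eps/3$. Every element of the Lipschitz unit ball lies within $\eps/3$ of a polynomial in that ball, so I) and II) follow. Lemma~\ref{lem:matrix} gives the last assertion.
\end{proof}

\section{Application to Gromov--Hausdorff distance and propinquity}\label{s:app}

The passage from I) and II) to the various distances is standard; see \cite{KL09,La16} and \cite[Section 8]{JRZ}. We include it for completeness. Consider a densely defined seminorm on the self-adjoint part of a unital C$^*$-algebra which vanishes exactly on the scalars. It is called a \emph{Lip-norm} if its dual metric induces the weak$^*$ topology on the state space. By Rieffel's criterion \cite[Theorem 1.8]{Ri98}, this holds if and only if its unit ball is totally bounded modulo the scalars.

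\begin{lemma}\label{lem:lip}
The seminorm $L$ on $\A_\Theta(q)$ restricts to a lower semicontinuous Lip-norm, and $L(xy)\le L(x)\|y\|+\|x\|L(y)$ on its domain.
\end{lemma}

\begin{proof}
The unit ball is closed by definition. It is totally bounded modulo the scalars by Lemma~\ref{lem:cs}(iii), together with Proposition~\ref{prop:tail} when $q=\infty$. In particular $L$ vanishes only on the scalars, and it is a Lip-norm.

The cocycles of Section~\ref{s:length} satisfy $b(k+l)=b(k)+\rho(k)b(l)$, where $\rho$ is an orthogonal representation of $\Z_q^d$ which acts on each summand by rotations, by translations or trivially. By universality, $\sigma(u^k)=\rho(k)\otimes u^k$ defines a $^*$-homomorphism. On polynomials we have $\delta(xy)=\delta(x)y+\sigma(x)\delta(y)$. Applying this to $xy$ and to $y^*x^*$ gives the inequality, which passes to the closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qgh}]
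Apply Theorem~\ref{thm:main} with $C=\C$ and with full matrix algebras $B_n$, and let $n>n_\eps$. If $x$ is self-adjoint in I) or II), we may replace $y$ by its real part. So the images in $\B(H)$ of the two self-adjoint Lipschitz balls are at Hausdorff distance at most $\eps$. In the terminology of \cite{La16}, the bridge given by $\pi_n$ and $\pi_\infty$ with pivot $1$ has reach at most $\eps$. Its height is $0$, since every state of either algebra extends to $\B(H)$. By definition, the quantum propinquity is then at most $\eps$.

For Rieffel's distance, define on the self-adjoint part of $B_n\oplus B_\infty$
\[
\tilde L(x,y)=\max\{L(x),\ L(y),\ \eps^{-1}\|\pi_n(x)-\pi_\infty(y)\|\}.
\]
On the unit ball of $\tilde L$, the nonconstant parts of $x$ and $y$ range over totally bounded sets, and hence the difference of their constant terms is bounded. So $\tilde L$ is a Lip-norm. By I) and II), its quotients on the two summands are the given Lip-norms. The quantum Gromov--Hausdorff distance is therefore at most the Hausdorff distance between the two state spaces in the metric dual to $\tilde L$. For every state $\omega$ of $\B(H)$,
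\[
|\omega(\pi_n(x))-\omega(\pi_\infty(y))|\le\eps\,\tilde L(x,y).
\]
Every state of either algebra arises from some $\omega$, so this Hausdorff distance is at most $\eps$.
\end{proof}

\begin{rem}
This argument applies to every sequence in Theorem~\ref{thm:main}. For $d=1$ it gives the convergence of $C^*(\Z_n)$ to $C(\mathbb T)$. The completely bounded distance of \cite[Section 6]{JRZ} compares the sets $\{L\le1,\ \|\cdot\|\le R\}$ at all matrix levels. If $\|x\|\le R$ in I) or II), then $\|y\|\le R+\eps$, and we may replace $y$ by $Ry/(R+\eps)$ at the cost of another $\eps$. That distance is thus at most $2\eps$, which recovers \cite[Theorems 6.12 and 7.7]{JRZ}.
\end{rem}

\begin{rem}
The estimates of Section~\ref{s:est} treat one coordinate at a time, and the representations do not depend on the semigroup. One may therefore use the heat length function in some coordinates and the Poisson length function in the others, as in the example at the end of \cite[Section 5]{JRZ}.
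\end{rem}

\end{document}
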